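# A short proof of Lipschitz stability for the Novikov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chen, Chen and Shen introduced a weighted geodesic distance to make the conservative Novikov flow Lipschitz on bounded sets of $H^1\cap W^{1,4}$. Their proof combines a long Eulerian computation with a generic regularity theory based on Thom's transversality theorem. We replace both by one Gronwall estimate that is valid through wave breaking. This proves the theorem for all data and every weight $e^{-\kappa|x|}$ with $0<\kappa<1$. The range is sharp: for the originally printed value $\kappa=1$, the flow is Hölder with every exponent below one but is not Lipschitz.

## 1. Introduction

The Novikov equation is
$$u_t+u^2u_x+\partial_xP_1+P_2=0,\qquad P_1=\tfrac12e^{-|x|}*\big(u^3+\tfrac32uu_x^2\big),\quad P_2=\tfrac14e^{-|x|}*u_x^3. \tag{1}$$
We take data in $V=H^1(\mathbb R)\cap W^{1,4}(\mathbb R)$.

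**Previous results.** Chen, Chen and Liu [2] proved global existence and uniqueness of conservative solutions. Cai, Chen, Chen and Shen [1, Theorem 1.1] stated that the flow is Lipschitz for a Finsler distance with weight $e^{-|x|}$. Following Bressan and Chen [4], they estimate tangent vectors along smooth solutions, prove by transversality that generic paths of solutions stay piecewise smooth, and carry the estimate across the singular curves.

Karlsen and Rybalko [3] developed this method for a two-component system containing (1). They also use Thom's theorem, and their Lipschitz theorem assumes in addition that the data lie in $W^{1,1}$. To close the estimates they change the weight to $e^{-\kappa|x|}$ with $0<\kappa<1$.

**What is new.** We rewrite (1) as the system (8) below, which has three unknowns and is polynomial apart from two exponential kernels. The growth of the length of a path then follows from one pointwise inequality (Lemma 2). Singularities play no role, so we need neither generic regularity of solutions nor Thom's theorem. No $W^{1,1}$ assumption is needed. Two elementary lemmas, which involve no dynamics, convert this estimate into one for the distance of [1], with its class of paths and its energy constraints.

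**A necessary correction.** The computation in [1, Lemma 3.1] is done without the weight, with the assertion that $e^{-|x|}$ can be put back. We show that the theorem is false for that weight, so the change made in [3] is forced. We prove the theorem for every $\kappa\in(0,1)$, and for $\kappa=1$ we obtain the optimal range of Hölder exponents.

**Borrowed ideas.** Lipschitz metrics were built in Lagrangian variables for related equations in [5, 6]. A root of the Jacobian was used as an unknown for the Camassa–Holm equation in [7]. Deducing smoothness from translation invariance goes back to [8]. Our counterexample uses the instant formation of exponential tails, known for the Camassa–Holm equation from [9]. The only result about (1) that we quote is the well-posedness theorem of [2].

## 2. The distance and the theorem

### States

A *state* is a quadruple $(x,u,\alpha,\xi)$ of continuous functions of a label $Y\in\mathbb R$, with $\xi>0$ and $x$ onto $\mathbb R$, such that
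$$x_Y=p^4,\qquad u_Y=p^3q,\qquad\text{where } w=p+iq:=\xi^{1/4}e^{i\alpha/2}. \tag{2}$$
Its *profile* is the function $x(Y)\mapsto u(Y)$, which is required to lie in $V$. Where $p\neq0$, we have $u_x=q/p=\tan(\alpha/2)$ and $\xi\,dY=(1+u_x^2)^2dx$.

We identify a state with its *relabelings* $(x\circ f,\ u\circ f,\ \alpha\circ f+2\pi k,\ f'\,\xi\circ f)$, where $f$ is an increasing $C^1$ diffeomorphism and $k\in\mathbb Z$. A smooth function $u_0\in V$ is identified with the state $(x,u,p,q)=(Y,u_0,1,u_0')$.

**Well-posedness [2].** Each $u_0\in V$ has a unique global conservative solution, and convergence of data in $V$ implies locally uniform convergence of solutions. The functions $u,P_i,\partial_xP_i$ are bounded. The solution is the profile of a quadruple that satisfies (2) and
$$x_t=u^2,\quad u_t=-\partial_xP_1-P_2,\quad \alpha_t=2G\cos^2\tfrac\alpha2-u\sin^2\tfrac\alpha2,\quad \xi_t=(u+2G)\,\xi\sin\alpha. \tag{3}$$
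Here $G=u^3-P_1-\partial_xP_2$, and initially $\xi=1$ and $\alpha=2\arctan u_0'(x)$. For $u_0\in C_c^\infty$ the quadruple is a state at every time (see Lemma 1), and $u(t)$ stands for this state.

### The distance

We recall the definitions of [1, Sections 4.4 and 5]. An *arc* is a family of states that is continuous in $(Y,\theta)\in\mathbb R\times[0,1]$ and $C^\infty$ for $0<\theta<1$. A *path* is a finite chain of arcs, each starting where the previous one ends.

A path is *regular* if, in the interior of each arc, $\alpha_t\ne0$ and $\alpha_{YY}\ne0$ wherever $\alpha\equiv\pi \pmod{2\pi}$ and $\alpha_Y=0$. By (3), $\alpha_t=-u$ at such points, so the condition reads
$$p=p_Y=0\ \Longrightarrow\ u\,p_{YY}\neq0. \tag{4}$$

Write a dot for $\partial_\theta$, and let $\omega_\kappa(x)=e^{-\kappa|x|}$. The length of a path is
$$L_\kappa=\iint\omega_\kappa(x)\,\rho\,dY\,d\theta,\qquad \rho=\big(|\dot x|+|\dot u|+\tfrac12|\dot\alpha|\big)\xi+|\dot\xi|. \tag{5}$$
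The four terms are $I_1,\dots,I_4$ of [1]. The horizontal shift there is $\dot x$, and minimizing over shifts amounts to choosing the labels along the path.

Fix $E_1,E_2$. The distance $d_\kappa$ between two states is the infimum of $L_\kappa$ over the regular paths that join them and whose profiles lie in
$$\Sigma=\{u\in V:\ \|u\|_{H^1}^2\le E_1,\ \|u_x\|_{L^4}^4\le E_2\}.$$
It is symmetric and satisfies the triangle inequality. For general data, take $u_0^n,\tilde u_0^n\in C_c^\infty$ converging to $u_0,\tilde u_0$ in $V$, and set
$$d_\kappa(u(t),\tilde u(t))=\lim_{n\to\infty} d_\kappa(u^n(t),\tilde u^n(t)). \tag{6}$$
Approximating at time zero retains any energy that has concentrated at time $t$. The bounds $E_1,E_2$ must be large relative to the data, since the solutions have to stay in $\Sigma$.

**Theorem.** *For each $M>0$ there is $E(M)$ such that the following holds whenever $E_1,E_2\ge E(M)$. Let $u,\tilde u$ be conservative solutions whose data have $V$-norm less than $M$, and let $0\le t\le T$.*

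**(a)** *For $0<\kappa\le1$, the limit (6) exists, is independent of the approximations, and satisfies the triangle inequality. Moreover,*
$$\int\omega_\kappa|u(t)-\tilde u(t)|\,dx\le d_\kappa(u(t),\tilde u(t)).$$

**(b)** *For $0<\kappa<1$,*
$$d_\kappa(u(t),\tilde u(t))\le C(M,T,\kappa)\,d_\kappa(u_0,\tilde u_0).$$

**(c)** *For $0<\beta<1$,*
$$d_1(u(t),\tilde u(t))\le C(M,T,\beta)\,d_1(u_0,\tilde u_0)^\beta.$$
*For $\beta=1$ this estimate fails, for every $M,T>0$.*

## 3. A simpler form of the equation

Put $r=q+up$ and $z=p+ir$, so that $r/p=u+u_x$. By (2), $(e^xu)_Y=e^xp^3r$. This gives the first formula below, and the second defines $v$:
$$u(Y)=\int_{-\infty}^Ye^{x(Y')-x(Y)}(p^3r)(Y')\,dY',\qquad v(Y)=\int_Y^\infty e^{x(Y)-x(Y')}(pr^3)(Y')\,dY'. \tag{7}$$
In Eulerian terms, $v=(1-\partial_x)^{-1}(u+u_x)^3$. The identity
$$2u^3+3uu_x^2+u_x^3=(u+u_x)^3+(1-\partial_x)u^3$$
shows that $(1+\partial_x)(P_1+P_2)=\frac12(v+u^3)$.

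The last two equations of (3) say that $p_t=\frac12uq$ and $q_t=Gp$. Hence
$$r_t=(G+u_t)p+\tfrac12u^2q=\tfrac12(u^3-v)p+\tfrac12u^2q.$$
Thus $X=(x,p,r)$ solves the closed system
$$\boxed{\ x_t=u^2,\qquad 2p_t=ur-u^2p,\qquad 2r_t=u^2r-vp\ } \tag{8}$$
with $u,v$ given by (7). The system is invariant under relabeling. Wave breaking is just the vanishing of $p$.

Let $\mathbb X$ be the affine Banach space of triples with $x-Y,\,p\in C_b(\mathbb R)$ and $r\in C_b\cap L^2$. Call a family $X^\theta$, $0\le\theta\le1$, a *tame arc* if

- $x_Y=p^4$ and $\inf_{Y,\theta}|z|>0$;
- the map $(\theta,s)\mapsto X^\theta(\cdot+s)$ is $C^\infty$ into $\mathbb X$.

For example, a smooth family with $x_Y=p^4$ and $z\ne0$ is tame if $z=1$ outside a compact set. A tame arc is an arc in the sense of Section 2, with $u$ defined by (7) and $q=r-up$.

Set
$$A=\int p^2r^2\,dY,\qquad B=\int r^4\,dY,\qquad H=A+B.$$
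The profile satisfies $\|u+u_x\|_{L^2}^2=A$ and $\|u+u_x\|_{L^4}^4\le B$. Since $(1+\partial_x)^{-1}$ has norm at most one on $L^4$, we obtain
$$\|u\|_\infty^2\le\|u\|_{H^1}^2=A,\qquad \|u_x\|_{L^4}^4\le16B,\qquad \|v\|_\infty\le H. \tag{9}$$

**Lemma 1.** *Under (8), a tame arc evolves for all $t\ge0$ and stays tame, with*
$$A(t)=A(0),\qquad B(t)\le3B(0)+32A(0)^2.$$
*The evolution respects relabeling and takes $u_0\in C_c^\infty$ to the conservative solution $u(t)$.*

*Proof.* With $h=x-Y$ and $k(Y)=e^{-Y}\mathbf 1_{Y>0}$, we have $u=e^{-h}\,[k*(e^hp^3r)]$, and similarly for $v$. So the right side of (8) is built from products, exponentials and convolutions with $L^1$ kernels. It is smooth on $\mathbb X$. It is Lipschitz on bounded sets, both in $\mathbb X$ and in the supremum norm alone.

Hence there is a smooth local flow on $\mathbb X$. It commutes with translations in $Y$, so it preserves smoothness in $(\theta,s)$. Uniqueness in the supremum norm gives the last assertion of the lemma.

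Since $u_Y=p^3r-ux_Y$, we have $(x_Y-p^4)_t=-2u^2(x_Y-p^4)$. Thus $x_Y=p^4$ persists. Using also $v_Y=vp^4-pr^3$, we find
$$(p^2r^2)_t=-(uv)_Y,\qquad (r^4)_t=2(u^2r^4-v^2p^4)+(v^2)_Y.$$
As $u,v\in H^1(dY)$, it follows that $A'=0$ and $B'=2\int(u^2r^4-v^2p^4)\,dY$.

Next put $f_+=e^xp^3r$, $f_-=e^{-x}pr^3$ and
$$I=\int upr^3\,dY=\iint_{Y'<Y}f_+(Y')f_-(Y)\,dY'\,dY.$$
By (8), $2\partial_tf_+=e^x(3up^2r^2-vp^4)$ and $2\partial_tf_-=e^{-x}(ur^4-3vp^2r^2)$. Therefore
$$I'=\int\big(e^{-x}v\,\partial_tf_++e^xu\,\partial_tf_-\big)\,dY=\tfrac14B'.$$
So $B-4I$ is constant. Since $4|I|\le4AB^{1/2}\le\frac12B+8A^2$, the bound on $B$ follows.

By (9), $u$ and $v$ stay bounded, so $|x_t|\le C$ and $|z_t|\le C|z|$. On bounded time intervals this bounds $|x-Y|$, $|z|$ and $1/|z|$. It then gives $\|v\|_{L^2}\le C\|r\|_{L^2}$, so $\|r\|_{L^2}$ is bounded too. The solution is therefore global and tame. ∎

## 4. The length estimate

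Define
$$\sigma=|\dot x|\,|z|^4+|z|^3|\dot z|,\qquad N_\kappa=\iint\omega_\kappa(x)\,\sigma\,dY\,d\theta.$$
From $\dot w/w=\dot\xi/(4\xi)+i\dot\alpha/2$ we get
$$|w|^3|\dot w|\le\tfrac12|\dot\alpha|\xi+|\dot\xi|\le5|w|^3|\dot w|.$$
Since $z=w+iup$, it follows that along any arc
$$C^{-1}\rho\le\sigma+|\dot u|\,|z|^4\le C\rho, \tag{10}$$
where $C$ depends only on a bound for $|u|$ at the point considered.

**Lemma 2.** *Let $0<\kappa<1$, let $\gamma$ be a tame arc with $H\le K$, and let $\gamma(t)$ be its evolution. Then, with $C=C(K,\kappa)$,*
$$L_\kappa(\gamma)\le CN_\kappa(\gamma),\qquad N_\kappa(\gamma(t))\le e^{Ct}N_\kappa(\gamma).$$

*Proof.* By Lemma 1 and (9), $H$, $u$ and $v$ are bounded for all time in terms of $K$. The integrals below are finite by tameness.

Differentiate (7) in $\theta$. Since $x$ is nondecreasing in $Y$,
$$|\dot u|+|\dot v|\le C|\dot x|+4\int e^{-|x(Y)-x(Y')|}\sigma(Y')\,dY'.$$
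Now $|z|^4\le2x_Y+2r^4$ and $\omega_\kappa(x)\le\omega_\kappa(y)e^{\kappa|x-y|}$. So for every $y\in\mathbb R$,
$$\int\omega_\kappa(x)\,e^{-|x-y|}\,|z|^4\,dY\le\Big(\frac4{1-\kappa}+2B\Big)\omega_\kappa(y).$$
By Fubini's theorem,
$$\int\omega_\kappa(x)\,(|\dot u|+|\dot v|)\,|z|^4\,dY\le C\int\omega_\kappa(x)\,\sigma\,dY. \tag{11}$$
Together with (10), this proves the first inequality.

For the second, (8) gives
$$|x_t|\le C,\quad |z_t|\le C|z|,\quad |\dot x_t|\le C|\dot u|,\quad |\dot z_t|\le C|\dot z|+C(|\dot u|+|\dot v|)|z|.$$
The function $\omega_\kappa(x)\sigma$ is locally Lipschitz in $t$, and these bounds yield
$$\partial_t\big(\omega_\kappa(x)\sigma\big)\le C\,\omega_\kappa(x)\big(\sigma+(|\dot u|+|\dot v|)|z|^4\big)\quad\text{a.e.}$$
Integrate, use (11), and apply Gronwall's lemma. ∎

## 5. Two facts about paths

It remains to pass between tame arcs and the paths that define $d_\kappa$. This section does not use the equation.

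**Lemma 3.** *A tame arc can be replaced by a regular tame arc with the same endpoints, with arbitrarily small changes in $N_\kappa$ and $\max_\theta H$.*

*Proof.* Let $\eta=\theta(1-\theta)e^{-Y^2}$. For $\varepsilon\in\mathbb R^4$ put
$$p^\varepsilon=p+\eta\,(\varepsilon_0+\varepsilon_1Y+\varepsilon_2Y^2),\qquad r^\varepsilon=r+\varepsilon_3\eta\,p^\varepsilon,\qquad x^\varepsilon=x+\int_{-\infty}^Y\big((p^\varepsilon)^4-p^4\big).$$
For small $\varepsilon$ this is a tame arc with the same endpoints. Both $N_\kappa$ and $\max_\theta H$ are continuous in $\varepsilon$.

Suppose (4) fails at $(Y,\theta)$ with $0<\theta<1$. The equations $p^\varepsilon=p^\varepsilon_Y=0$ determine $\varepsilon_0,\varepsilon_1$ as smooth functions of $(Y,\theta,\varepsilon_2)$. There are two cases.

- If $p^\varepsilon_{YY}=0$, then $\varepsilon_2=-\frac12(p/\eta)_{YY}$. So $\varepsilon$ is a smooth function of $(Y,\theta,\varepsilon_3)$.
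- If $u^\varepsilon=0$, note that by (7), $u^\varepsilon$ is affine in $\varepsilon_3$ with positive slope. So $\varepsilon$ is a smooth function of $(Y,\theta,\varepsilon_2)$.

The bad parameters thus lie in two smooth images of open subsets of $\mathbb R^3$. These are null sets in $\mathbb R^4$, so there are arbitrarily small good parameters. ∎

For $g_0,g_1\in C_c^\infty$, the *segment* $x=Y$, $p=1$, $r=(1-\theta)g_0+\theta g_1$ is a tame arc. It joins the profiles with $u+u_x=g_0$ and $u+u_x=g_1$. Along it $H$ is convex, and
$$N_\kappa\le\int\omega_\kappa\,(1+|g_0|+|g_1|)^3\,|g_0-g_1|\,dx. \tag{12}$$
By Hölder's inequality, the segment between $u_0,u_1\in C_c^\infty$ of norm less than $M$ therefore satisfies
$$H\le C(M),\qquad N_\kappa\le C(M,\kappa)\,\|u_0-u_1\|_V. \tag{13}$$

**Lemma 4.** *Let $0<\kappa\le\lambda\le1$. Suppose $u_0,u_1\in C_c^\infty$ have norm less than $M$ and are joined by a path with $L_\lambda<\ell$. Then they are joined by a chain of at most three tame arcs with*
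$$H\le K(M),\qquad N_\kappa\le C(M,\kappa)\,\ell^{\kappa/\lambda}.$$

*Proof.* We cut the path off where the weight is comparable to $\ell$. Define $R$ by $e^{-\lambda R}=16\ell$. If $R<1$, then $\ell>1/(16e)$ and (13) suffices. So assume $R\ge1$. We must achieve $N_\kappa\le Ce^{-\kappa R}$.

Relabel and reparametrize the arcs so that they form one continuous family on $0\le\theta\le1$, with $x=Y$ and $p=1$ at $\theta=0$. Let $Q=[-R,R]\times[0,1]$.

*Step 1: the path moves little on $Q$.* Let $F=\omega_\lambda(x)(|\dot x|+|\dot u|)$. By (2), both $|\dot x_Y|$ and $|\dot u_Y|$ are at most $4|w|^3|\dot w|$. Hence $|F_Y|\le8\omega_\lambda(x)\rho$.

For almost every $\theta$ we have $\int F\xi\,dY<\infty$, while $\int\xi\,dY\ge\int x_Y\,dY=\infty$. So $\inf_YF=0$, and
$$\int_0^1\sup_YF\,d\theta\le8\ell.$$
In particular, $\omega_\lambda(x)$ changes by at most $8\ell$ at each label. Thus $\omega_\lambda(x)\ge8\ell$ on $Q$, which gives
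$$\iint_Q\rho\le\tfrac18,\qquad \int_0^1(|\dot x|+|\dot u|)\,d\theta\le1\quad\text{for }|Y|\le R. \tag{14}$$
On $Q$ we therefore have $|x-Y|\le1$ and $|u|\le M+1$, and by (10), $\sigma\le C(M)\rho$.

*Step 2: truncation.* Let $\hat z=z$ on $Q$ and $\hat z=1$ elsewhere. Put $c(\theta)=x(-R,\theta)$ and $\hat x=c+\int_{-R}^Y\hat p^4$, so that $\hat x=x$ on $Q$.

Along the truncated family, $H$ starts below $C(M)$ and varies by at most $C\iint_Q\sigma\le C(M)$. The contribution of $Q$ to $N_\kappa$ is at most
$$Ce^{(\lambda-\kappa)(R+1)}\ell\le Ce^{-\kappa R}.$$
For $\pm Y>R$ we have $\hat\sigma=|\dot x(\pm R,\theta)|$ and $|\hat x-Y|\le1$. By (14), these labels also contribute at most $Ce^{-\kappa R}$.

*Step 3: smoothing.* To keep $z\ne0$, we smooth its logarithm. Let $\zeta=\log z$ be the continuous branch on $Q$ with $|\operatorname{Im}\zeta|<\pi/2$ at $\theta=0$.

The same inequality holds at $\theta=1$. Indeed, $p=0$ where $|\operatorname{Im}\zeta|=\pi/2$. So the quantity
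$$\int_{-R}^Rp^4\,\mathbf 1_{\{|\operatorname{Im}\zeta|<\pi/2\}}\,dY$$
varies by at most $\iint_Q|\partial_\theta p^4|\le4\iint_Q\rho\le\frac12$ from its initial value $2R\ge2$. The inequality thus holds somewhere at $\theta=1$. It then holds on all of $[-R,R]$, since $p(\cdot,1)$ has no zeros.

By (14) and the compactness of $Q$, we have $\dot\zeta\in L^1(Q)$ and $c\in W^{1,1}(0,1)$. Reflect and mollify to get smooth $\zeta_n,c_n$ such that $\zeta_n\to\zeta$ uniformly on $Q$, $\dot\zeta_n\to\dot\zeta$ in $L^1(Q)$, and $c_n\to c$ in $W^{1,1}$. Take cutoffs $\chi_n\in C_c^\infty(-R,R)$ with $0\le\chi_n\le1$ and $\chi_n=1$ for $|Y|\le R-1/n$. Then
$$z_n=e^{\chi_n\zeta_n},\qquad x_n=c_n+\int_{-R}^Yp_n^4$$
define tame arcs.

We have $z_n\to\hat z$ boundedly a.e. and $\dot z_n\to\partial_\theta\hat z$ in $L^1$. Also $x_n\to\hat x$ uniformly, and $\int_0^1\sup_Y|\dot x_n-\partial_\theta\hat x|\,d\theta\to0$. Hence $N_\kappa$ converges, and $H$ converges uniformly in $\theta$, to the values bounded in Step 2.

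*Step 4: the endpoints.* Let $\theta=j\in\{0,1\}$ and $g_j=u_j+u_j'$. By Step 3, $p_n$ is bounded below by a positive constant for large $n$. So the endpoint is a smooth profile with $u+u_x=g_{j,n}\in C_c^\infty$, where $g_{j,n}\circ x_n=r_n/p_n$.

The functions $g_{j,n}$ converge boundedly a.e. to $g_j\mathbf 1_{[x(-R,j),\,x(R,j)]}$. Join the endpoint to $u_j$ by a segment. By (12), these segments satisfy
$$\limsup_{n\to\infty}N_\kappa\le\int_{|x|\ge R-1}\omega_\kappa\,(1+|g_j|)^4\,dx\le Ce^{-\kappa R},$$
and $H\le C(M)$ on them by convexity. Any large $n$ gives the required chain. ∎

## 6. Proof of the theorem

### Smooth data

Let $u_0,\tilde u_0\in C_c^\infty$ have norm less than $M$. Let $0<\kappa<1$ and $\kappa\le\lambda\le1$, and take any path between the data with $L_\lambda<\ell$.

Replace it by tame arcs (Lemma 4), evolve them to time $t$ (Lemma 1), and make them regular (Lemma 3). The resulting regular path joins $u(t)$ to $\tilde u(t)$. On it $H\le K'(M)$, with $K'$ independent of $t$. By (9), it lies in $\Sigma$ if $E_1,E_2\ge E(M):=16K'(M)$. By Lemma 2, its length $L_\kappa$ is at most $Ce^{Ct}\ell^{\kappa/\lambda}$. Taking the infimum gives
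$$d_\kappa(u(t),\tilde u(t))\le Ce^{Ct}\,d_\lambda(u_0,\tilde u_0)^{\kappa/\lambda},\qquad C=C(M,\kappa). \tag{15}$$
Starting instead from the segment (13), the same argument gives
$$d_1(u(t),\tilde u(t))\le d_\kappa(u(t),\tilde u(t))\le Ce^{Ct}\,\|u_0-\tilde u_0\|_V. \tag{16}$$

### General data

By (16) and the triangle inequality, the limit (6) exists and is independent of the approximations. The triangle inequality and (15) pass to the limit. Taking $\lambda=\kappa$ proves (b). Taking $\lambda=1$ and $\kappa=\beta$, and using $d_1\le d_\beta$, proves the estimate in (c).

For the lower bound in (a), let $\varphi\in C_c^\infty$ with $|\varphi|\le\omega_\kappa$. Along any arc, integration by parts gives
$$\Big|\frac d{d\theta}\int\varphi(x)\,u\,x_Y\,dY\Big|=\Big|\int\varphi(x)\,(\dot u\,x_Y-\dot x\,u_Y)\,dY\Big|\le\int\omega_\kappa(x)\,\rho\,dY,$$
because $x_Y\le\xi$ and $|u_Y|\le\xi$. Integrating in $\theta$ and taking the supremum over $\varphi$ proves the bound for smooth data. Locally uniform convergence and Fatou's lemma extend it to all data.

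### Failure of the Lipschitz bound for $\kappa=1$

Let $\psi\in C_c^\infty(0,1)$ be nonzero, symmetric about $\frac12$, and nondecreasing on $[0,\frac12]$. Take it so small that $\phi=e^{-x}\psi$ has norm less than $M$. Then
$$v_0:=\int e^{-x}(\phi+\phi')^3\,dx=\int_0^{1/2}\big(e^{-4x}-e^{-4(1-x)}\big)\psi'(x)^3\,dx>0.$$

Let $u$ be the solution with datum $\phi$, labeled so that $x(0,Y)=Y$. For small $t$ we have $p\ge\frac12$, so $u$ is smooth in $(t,x)$. By (1), $m=u-u_{xx}$ solves
$$m_t+u^2m_x+3uu_xm=0.$$
Characteristics never move to the left, so $m=0$ for $x\le0$. Hence
$$u(t,x)=a(t)e^x\quad\text{for }x\le0,\qquad a(0)=0.$$
At the label $Y=-1$ we have $r=2a(t)e^xp$ for small $t$. At $t=0$, (8) gives $2r_t=-v=-e^xv_0$ there. So $a'(0)=-v_0/4\ne0$, and we can fix a small $t\in(0,T]$ with $a(t)\ne0$.

Now compare the translate $u^D(t,x)=u(t,x-D)$, $D>0$, with the zero solution. The norm of its datum does not depend on $D$. The arc $\theta\,\phi(\cdot-D)$ with $x=Y$ is regular and lies in $\Sigma$. Its density $\rho$ is bounded independently of $D$ and is supported in $[D,D+1]$. Therefore
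$$d_1(u^D(0),0)\le Ce^{-D}.$$
On the other hand, (a) gives
$$d_1(u^D(t),0)\ge\int_0^De^{-x}\,|a(t)|\,e^{x-D}\,dx=|a(t)|\,De^{-D}.$$
The ratio of the two distances tends to infinity as $D\to\infty$. This completes the proof. ∎
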